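\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bd}{\partial}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{introremark}[introtheorem]{Remark}

\begin{document}

\title[Rational growth of intersection numbers]{Rational growth of intersection numbers for all free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be any outer automorphism of the free group $F_k$, and let $T,T'$ be trees in Outer space or, more generally, free splittings. We prove that the intersection numbers $i(T,T'\phi^n)$ have a rational generating function. For trees in Outer space they are asymptotic to a periodic multiple of $n^d\Lambda^n$, where $\Lambda$ is the larger of the expansion factors of $\phi$ and $\phi\inv$. We compute $d$ unless these factors are equal and greater than $1$, and in that case we find its exact range. Polynomial growth of degree $p\ge2$ gives $d=2p$.
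\end{abstract}

\maketitle

\section*{Introduction}

Free splittings play much the same role for $\Out(F_k)$ as simple closed curves do for a mapping class group. Scott \cite{Scott} defined an intersection number for splittings, and Guirardel \cite{Gui} extended it to actions on trees: $i(T,T')$ is the covolume of a canonical core in $T\times T'$. On a surface, the intersection number of one curve with the iterates of another recovers the dilatation of a pseudo-Anosov map. For a free group the sequence $i(T,T'\phi^n)$ has to reflect both the expansion factor $\lambda$ of $\phi$ and the expansion factor $\mu$ of $\phi\inv$, and these may differ.

Behrstock, Bestvina and Clay \cite{BBC} determined this sequence up to multiplicative and additive constants when $\phi$ is fully irreducible and $T,T'$ lie in unprojectivized Outer space $cv_k$. It grows like $\lambda^n$ if the stable tree of $\phi$ is geometric, and like $\sum_{j=0}^n\lambda^j\mu^{n-j}$ otherwise. For general $\phi$, the estimates known to us come from Horbez's comparison of intersection numbers with the Lipschitz metric \cite{Hor}, made explicit by Clay, Mangahas and Pettet \cite{CMP}. They determine $\log i(T,T'\phi^n)$ up to multiplicative and additive constants.

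We remove the hypothesis on $\phi$, allow nontrivial vertex stabilizers, and replace the coarse estimate by an exact statement.

\begin{introtheorem}\label{th:rational}
Let $k\geq2$, let $\phi\in\Out(F_k)$, and let $T,T'$ be free splittings of $F_k$, for instance trees in $cv_k$. Then
\[\sum_{n\ge0} i(T,T'\phi^n)\,z^n\]
is a rational function. Equivalently, $i(T,T'\phi^n)$ eventually satisfies a linear recurrence with constant coefficients.
\end{introtheorem}

We write $\lesssim$ and $\asymp$ for inequality and equality up to multiplicative constants, for large $n$. Let $\|\phi\|$ be the length of the longest image of a basis element, minimized over the representatives of $\phi$. By a theorem of Levitt \cite{Lev}, there are $\lambda,\mu\ge1$ and integers $p,q\ge0$ with
\[\|\phi^n\|\asymp n^p\lambda^n,\qquad \|\phi^{-n}\|\asymp n^q\mu^n.\]

\begin{introtheorem}\label{th:growth}
Let $\phi\in\Out(F_k)$ have infinite order and put $\Lambda=\max\{\lambda,\mu\}$. There is an integer $d\geq 0$ such that for all $T,T'\in cv_k$,
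\[i(T,T'\phi^n)=\bigl(\kappa_n+O(1/n)\bigr)\,n^d\Lambda^n,\]
where $\kappa_n=\kappa_n(T,T')$ is a periodic sequence of positive numbers. Moreover:
\begin{itemize}
\item[1.] If $\lambda>\mu$ then $d=p$, and if $\lambda<\mu$ then $d=q$.
\item[2.] If $\lambda=\mu=1$, then $d=1$ when $p=1$, and $d=2p$ when $p\ge2$.
\item[3.] If $\lambda=\mu>1$, then $\max\{p,q\}\le d\le p+q+1$. Every triple $(p,q,d)$ of nonnegative integers satisfying these inequalities occurs in some rank.
\end{itemize}
\end{introtheorem}

For example, the automorphism $a\mapsto a$, $b\mapsto ba$, $c\mapsto cb$ and its inverse grow quadratically, while their intersection numbers grow like $n^4$.

\begin{introremark}
In case 3 we do not give a closed formula for $d$. The theorem shows that none exists in terms of $\lambda,\mu,p,q$. For fully irreducible $\phi$ we have $p=q=0$, and the geometric criterion of \cite{BBC}, which we do not reprove, decides between $d=0$ and $d=1$. For these automorphisms the new conclusions are the recurrence and the asymptotic formula.
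\end{introremark}

The paper is organized as follows. Section \ref{sc:core} expresses intersection numbers as counts of elements of the mapping torus $G$ of $\phi$. This group is hyperbolic relative to mapping tori of polynomially growing automorphisms. In Section \ref{sc:torus} we represent the elements to be counted by words, few of which stay near a peripheral coset. Section \ref{sc:peripheral} handles those that do by Presburger arithmetic. Away from the peripheral cosets a finite amount of information suffices, as with Cannon's cone types \cite{Can}. Section \ref{sc:rational} combines the two arguments to prove Theorem \ref{th:rational}. Theorem \ref{th:growth} is proved in Section \ref{sc:growth}. We first list the standard facts that we use.

\medskip\noindent{\bf Trees:}
Write $F=F_k$. A \emph{free splitting} is a nontrivial minimal simplicial metric $F$--tree with trivial edge stabilizers. Fix a basis $X$ with Cayley tree $T_0$. For $y\in F-\{1\}$, let $\hat A_y\subset F$ and $A_y\subset\bd F$ be the sets of finite and of infinite reduced words that begin with $y$. A \emph{half-tree} is the set of vertices on one side of an edge. For an automorphism $\Phi$ put $\|\Phi\|=\max_{x\in X}|\Phi(x)|$.
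\begin{itemize}
\item[(T1)] (Bounded cancellation, \cite[Lemma 3.1]{BFH97}.) If $y\in[y_1,y_2]$, then $\Phi(y)$ is within $C\|\Phi\|$ of $[\Phi(y_1),\Phi(y_2)]$, where $C$ depends only on $k$.
\item[(T2)] If two elements of $F$ move each of two vertices $y,y'$ by at most $M$, and $d(y,y')>4M$, then they commute. Indeed, if both are nontrivial, their axes overlap in more than the sum of their translation lengths.
\end{itemize}

\medskip\noindent{\bf Growth:}
The norm $\|\phi\|$ is comparable to the largest cyclic length of $\phi(w)$ with $|w|\le2$, so its growth type is given by \cite[Theorem 6.2]{Lev}. If $\lambda=1$, then $\phi$ is \emph{polynomially growing of degree $p$}. In that case the following hold.
\begin{itemize}
\item[(G1)] $\phi\inv$ is polynomially growing of the same degree \cite{Mac}; see also \cite{Mut}.
\item[(G2)] A power of $\phi$ fixes a one-edge free splitting \cite{BFH05}. So some power has a representative $\Phi$ for which either $F=P*P'$ with both factors nontrivial and invariant, or $F=P*\langle s\rangle$ with $\Phi(P)=P$ and $\Phi(s)\in sP$. In the second case we put $P'=sPs\inv$, which is also invariant.
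\item[(G3)] If $p=1$, a power of $\phi$ is a Dehn twist on a graph of groups with cyclic edge groups; see \cite[Corollary 5.5]{Ye}.
\end{itemize}
Levitt's theorem and (G1) also apply to the sequence $\|\Phi^n\|$, since it is comparable to the outer growth of $\Phi*\mathrm{id}$ on $F*\Z$.

\medskip\noindent{\bf Rational series:}
The \emph{$\N$--rational} series form the smallest class that contains $\N[z]$ and is closed under sums, products, and $f\mapsto(1-f)\inv$ for $f(0)=0$. By Berstel's theorem \cite[Chapter 8]{BR}, for such a series there is an $N$ so that on each residue class modulo $N$ the coefficients are eventually zero or have the form $(c+O(1/n))n^d\nu^n$, with $c>0$, $d\in\N$ and $\nu\ge1$.

\section{The core and its slices}\label{sc:core}

Fix a representative $\Phi$ of $\phi$. Let $G=F\rtimes\langle t\rangle$ with $tyt\inv=\Phi(y)$. Let $h\colon G\to\Z$ be the \emph{height} homomorphism, with kernel $F$ and $h(t)=1$, and put $G_n=h\inv(n)$. Conjugation on $F$ gives an action of $G$ on $\bd F$.

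Two clopen sets $A,B\subset\bd F$ \emph{cross} if each of $A,A^c$ meets each of $B,B^c$. Put
\[N_n(A,B)=\#\{g\in G_n: A\text{ crosses }gB\}.\]
Let $e$ be an oriented edge of a free splitting. The elements of $F$ that carry a base vertex to the forward side of $e$ form a set $\hat A_e$. It has finite edge boundary in $T_0$, because $e$ has trivial stabilizer. So its limit set $A_e\subset\bd F$ is clopen.

\begin{lemma}\label{lm:count}
For free splittings $T,T'$ we have
\[i(T,T'\phi^n)=\sum_{e,e'}l_T(e)\,l_{T'}(e')\,N_n(A_{e'},A_e),\]
where $e,e'$ run over representatives of the orbits of edges and $l$ denotes length.
\end{lemma}

\begin{proof}
We claim that $e\times e'$ lies in the core of $T\times T'$ if and only if $A_e$ crosses $A_{e'}$. For trees in $cv_k$ this is \cite[Lemma 2.3]{BBC}. In general the rectangle lies in the core when its four quadrants are \emph{heavy}, meaning that each contains a sequence of orbit points going to infinity in both factors \cite{Gui}. If the forward quadrant is heavy, then $\hat A_e\cap\hat A_{e'}$ is infinite, so $A_e\cap A_{e'}\ne\emptyset$. Conversely, a nonempty open subset of $\bd F$ contains the attracting point of an element lying in no proper free factor. Such an element is hyperbolic in both trees, and its powers show that the quadrant is heavy. This proves the claim.

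The edges of $T'\phi^n$ in the orbit of $e'$ correspond to the sets $g\inv A_{e'}$ with $g\in G_n$. Since $F$ acts freely on edges, the formula follows.
\end{proof}

For a clopen set $A$, let $H(A)\subset T_0$ be a minimal nonempty finite subtree such that $1_A$ is constant on the ends of each complementary component. By minimality, its edges are exactly the edges $e$ for which $A_e$ crosses $A$. Every line whose ends are separated by $A$ meets $H(A)$. These trees are the \emph{slices} of \cite{BBC}, and
\begin{equation}\label{eq:slices}
i_n:=i(T_0,T_0\phi^n)=\sum_{x\in X}\vol H(\Phi^{-n}A_x).
\end{equation}

We will also need to compare $\Phi$ with its outer class.

\begin{lemma}\label{lm:drift}
We have $\|\Phi^n\|\lesssim\sum_{j=0}^n\|\phi^j\|$. If $\Phi$ fixes two noncommuting elements, then $\|\Phi^n\|\asymp\|\phi^n\|$.
\end{lemma}

\begin{proof}
Write $\Phi^n=\ad_{u_n}\Theta_n$ with $\|\Theta_n\|=\|\phi^n\|$. The automorphisms $\Theta_n\Phi$ and $\Theta_{n+1}$ have norm $O(\|\phi^n\|)$ and differ by conjugation by $u_n\inv u_{n+1}$. By (T2), $|u_n\inv u_{n+1}|\lesssim\|\phi^n\|$, which gives the first claim. For the second, apply (T2) to the two fixed elements and the vertices $1,u_n$.
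\end{proof}

\section{Slices in the mapping torus}\label{sc:torus}

\subsection{Levels and colors}
Make each \emph{level} $G_n$ a tree by joining $g$ to $gx$ for $x\in X$. Identify its boundary with $\bd F$ by declaring that $gy\to g\xi$ when $y\in F$ tends to $\xi$. Right multiplication by $t$ is a bi-Lipschitz bijection $G_n\to G_{n+1}$, with constant independent of $n$, and it induces the identity on $\bd F$. For $Q\subset G$, let $\hull Q$ be the union over $n$ of the vertex sets of the subtrees spanned by $Q\cap G_n$.

For a clopen set $A$, choose $\hat A\subset F$ with finite edge boundary and limit set $A$. For $A_y$ we use $\hat A_y$. Define the \emph{color} of $g\in G$ by
\[c_A(g)=1_{\hat A}(gt^{-h(g)}).\]
Then $c_A(gt)=c_A(g)$, and on every level $c_A$ extends continuously to $1_A$ at infinity. Let $Z(A)\subset G$ be the set of endpoints of those edges, in all levels, whose endpoints have different colors. On a half-tree that misses $Z(A)$, the color is constant and equals the value of $1_A$ at each end.

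\subsection{Peripheral cosets}
If $\lambda>1$, then $G$ is hyperbolic relative to finitely many subgroups $\Pi=P\rtimes\langle\tau\rangle$, where $P\le F$ is finitely generated, $h(\tau)>0$, and $\tau$ induces a polynomially growing outer automorphism of $P$. This theorem is due to Gautero--Lustig, Ghosh and Dahmani--Li \cite{GL,Gho,DL}. We add the trivial subgroup to this collection. If $\lambda=1$ we take the single subgroup $\Pi=G$. In both cases the left cosets of these subgroups are called \emph{peripheral}.

An \emph{alphabet} is a finite set with a map to $G$, not necessarily injective. A word $w$ has a value $\pi(w)\in G$, and the values of its prefixes form its \emph{path}. The alphabet is \emph{ascending} if all letters have height $1$, and \emph{descending} if all have height $-1$. An ascending word is geodesic for any finite generating set that contains its letters and consists of elements with $|h|\le1$.

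Fix a word metric on $G$. Let $\cN(D)$ be the set of words, in the alphabet under discussion, whose path lies within $D$ of some peripheral coset. It is closed under subwords and formal inversion. It is regular, because the $D$--neighborhood $\Pi^{+D}$ of $\Pi$ consists of finitely many right cosets of $\Pi$. By \cite[Lemma 4.15]{DS} we have:
\begin{itemize}
\item[(QC)] An ascending or descending path with both endpoints within $D$ of a peripheral coset stays within $D'$ of that coset, where $D'$ depends only on $D$ and the alphabet.
\end{itemize}

\begin{lemma}\label{lm:markers}
For each ascending alphabet there are integers $C,D_0,M$ and a set of words of length $M$, called \emph{markers}, with the following properties.
\begin{itemize}
\item[1.] A word containing no marker lies in $\cN(D_0)$.
\item[2.] If $u$ ends with a marker, $\pi(uv)=\pi(u'v')$ and $|u|=|u'|$, then $\pi(u)\inv\pi(u')\in F$ has length at most $C$ in the basis $X$.
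\end{itemize}
\end{lemma}

\begin{proof}
If $\lambda=1$, take no markers. Otherwise use a generating set for which ascending words are geodesic. A point of a geodesic is \emph{$(\epsilon,R)$--deep} in a peripheral coset if it is farther than $R$ from the endpoints and the subpath of radius $R$ about it lies within $\epsilon$ of the coset. Points that are deep in no coset are \emph{transition points}. Hruska \cite[Lemma 8.10 and Proposition 8.13]{Hru} proves the following for suitable $\epsilon,R$. Each component of the set of deep points is deep in a single coset. The transition points are at uniformly bounded Hausdorff distance, in the word metric, from the vertex set of any relative geodesic with the same endpoints.

Take $M\geq2R+3$. Call a word of length $M$ a marker if its path has a transition point farther than $R$ from both ends. In a word of length at least $M$ without markers, all points farther than $R$ from the ends are deep, and this gives 1. In the situation of 2, the path of $uv$ has a transition point within $M$ of $\pi(u)$. Comparing both paths with one relative geodesic, we see that $\pi(u)$ is at bounded distance from the path of $u'v'$. Comparing heights, it is at bounded distance from $\pi(u')$. So $\pi(u)\inv\pi(u')$ lies in a fixed finite set.
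\end{proof}

\subsection{Tame sets}
A language is \emph{bounded} if it is contained in $w_1^*\cdots w_r^*$ for some words $w_i$. Finite unions, products and subword closures of bounded languages are bounded.

\begin{definition}
A language $L$ in an ascending or descending alphabet is \emph{sparse} if it is regular, closed under subwords, and $L\cap\cN(D)$ is bounded for every $D$. A set $Q\subset G$ is \emph{up-tame} if $Q\cap F$ is finite and $Q-F\subset\pi(L)$ for a sparse ascending language $L$. It is \emph{down-tame} if $Q\inv$ is up-tame.
\end{definition}

Finite unions and products of sparse ascending languages are sparse, and so are their formal inverses. A factor from a finite subset of $F$ can be absorbed into the first or last letter of a word. Hence finite unions and products of up-tame sets are up-tame.

\begin{lemma}\label{lm:ladder}
Let $\varepsilon=\pm1$ and $w\in F$. There are a finite directed graph $\Delta$ with arrows labeled in $G_\varepsilon$, and a finite list of quadruples $(y,E,E',e)$, where $y\in F$, $E$ and $E'$ are vertices of $\Delta$, and $e$ is an edge of $T_0$, such that:
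\begin{itemize}
\item[1.] For each $n\ge0$, the points $t^{\varepsilon n}$ and $wt^{\varepsilon n}$ are joined in their level by an edge path whose edges, with multiplicity, are the $y\pi(\gamma)e$. Here $(y,E,E',e)$ runs over the list and $\gamma$ over the directed paths of length $n$ from $E$ to $E'$.
\item[2.] The directed paths of $\Delta$, as words in the arrows, form a sparse language.
\end{itemize}
\end{lemma}

\begin{proof}
We treat $\varepsilon=-1$. For the other sign replace $\Phi,t$ by their inverses. Let $f\colon S\to S$ be the lift of a relative train track map for $\phi$ \cite{BH} that satisfies $f(yv)=\Phi(y)f(v)$. Equivariantly attach an edge $E_0$ from a new vertex $*$ to a vertex $v$, and set $f(*)=*$ and $f(E_0)=E_0\cdot[v,f(v)]$.

The vertices of $\Delta$ are representatives of the orbits of edges of $S$. For each occurrence of $yE'$ in $f(E)$, draw an arrow from $E$ to $E'$ with label $t\inv y$. By induction, the edges of the untightened path $f^n(yE)$ are the $t^ny\pi(\gamma)E'$, where $\gamma$ is a directed path of length $n$ from $E$ to some $E'$. Choose an equivariant cellular map $S\to T_0$ sending $*$ to $1$. The image of $f^n([*,w*])$ joins $1$ to $\Phi^n(w)$, and its left translate by $t^{-n}$ is the path required in 1.

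Suppose 2 fails for some $D$. The directed paths that lie in $\cN(D)$ are those that lift to one of the finite graphs with vertices $(\Pi g,E)$, $g\in\Pi^{+D}$, where arrows act on the first coordinate by right multiplication. If every strongly connected component of these graphs were a point or a simple cycle, the language would be bounded. So there are distinct closed paths $\gamma_0,\gamma_1$ of a common length $N$ at some vertex $(\Pi g,E)$.

It follows that $E$ lies in an exponentially growing stratum. No edge of that stratum cancels when $f^{mN}(E)$ is tightened \cite[Lemma 5.8]{BH}. Hence the $2^m$ words $\omega\in\{\gamma_0,\gamma_1\}^m$ give distinct edges $t^{mN}\pi(\omega)E$ of one geodesic. So the largest of the lengths $|\pi(\omega)\inv\pi(\omega')|$ is at least a constant times $2^m$.

On the other hand, $\sigma=\pi(\gamma_0)$ lies in $g\inv\Pi g$, and $\pi(\gamma_1)=\sigma a$ with $a\in g\inv Pg$. Thus $\sigma^{-m}\pi(\omega)$ is a product of at most $m$ elements $\sigma^{-j}a\sigma^j$ with $0\le j<m$. By (G1) and Lemma \ref{lm:drift}, its length is at most polynomial in $m$. This is a contradiction.
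\end{proof}

Let $Y_\varepsilon(w)$ be the set of all vertices of the paths in Lemma \ref{lm:ladder}. Then $Y_+(w)$ is up-tame and $Y_-(w)$ is down-tame.

\begin{lemma}\label{lm:tame}
Let $A,B$ be nonempty proper clopen sets.
\begin{itemize}
\item[1.] $Z(A)\cap G_{\ge0}$ is up-tame and $Z(A)\cap G_{\le0}$ is down-tame.
\item[2.] If $Q$ is up-tame or down-tame, then so is $\hull Q$.
\item[3.] The set of $g\in G_{\geq0}$ such that $A$ crosses $gB$ is up-tame.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we only treat the upward statements.

1. Suppose $g\in G_n$ with $n\geq0$, $x\in X^{\pm1}$ and $c_A(g)\ne c_A(gx)$. Any path in $T_0$ from $gt^{-n}$ to $gxt^{-n}$ meets the finite set $Z(A)\cap F$. Hence $g\in(Z(A)\cap F)\,Y_-(x)\inv$.

2. Let $Q-F\subset\pi(L)$ with $L$ sparse. Let $w_1\cdots w_n\in L$ have path $g_0,\dots,g_n$. The points $g_jt^{n-j}$ lead from $t^n$ to $g_n$, and consecutive ones are joined in $G_n$ by a path in $g_jY_+(\pi(w_{j+1})t\inv)$. So $\hull(Q-F)$ lies in the product of $\pi(L)$ with a finite union of sets $Y_+(w)$.

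3. If $g\in G_n$ and $A$ crosses $gB$, then the subtrees spanned by $Z(A)\cap G_n$ and by $g(Z(B)\cap F)$ meet. Otherwise $1_A$ would be constant on one side of some edge and $1_{gB}$ on the other, and one of the four intersections would be empty. So $g$ lies in the product of $\hull(Z(A)\cap G_{\ge0})$ with a fixed finite subset of $F$.
\end{proof}

\section{Words near a peripheral coset}\label{sc:peripheral}

A subset of $\Z^r$ is \emph{Presburger} if it is first-order definable in $(\Z,+,<)$. Consider a relation among integers and words, each word ranging over a fixed set $w_1^*\cdots w_r^*$. We call it \emph{definable} if it is Presburger in the integers and the exponents. Definable relations are closed under Boolean operations and quantifiers. The length of a word, its $j$th letter, and membership in a regular language are definable. Hence so are equality, concatenation, formal inversion and lexicographic order of words.

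We may represent each word by its lexicographically least exponent vector. Two known results then give the following.
\begin{itemize}
\item[(D1)] If a definable relation has finitely many solutions for each value of some parameters, then the parity of their number is definable. Indeed, this number is a piecewise quasi-polynomial \cite{Woo}.
\item[(D2)] The series counting a definable set of words by length is $\N$--rational. Indeed, a Presburger subset of $\N^r$ is a finite disjoint union of translates of free commutative monoids \cite{GS,ES}.
\end{itemize}

The property in the next lemma is, apart from effectivity, the knapsack semilinearity studied in \cite{FLZ,FL,BB}. We prove the case we need.

\begin{lemma}\label{lm:equations}
Let $\Pi=P\rtimes\langle\tau\rangle$, where $P$ is free of finite rank and $\tau$ is polynomially growing. For $u_i,v_i\in\Pi$, the set of $m\in\Z^r$ with $u_0v_1^{m_1}u_1\cdots v_r^{m_r}u_r=1$ is Presburger.
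\end{lemma}

\begin{proof}
We induct on the rank of $P$. In rank $0$ the equation is linear. By splitting the exponents into residue classes and moving constants to the right, we may replace $\Pi$ by a normal subgroup $P\rtimes\langle\tau^N\rangle$. By (G2) we may then assume that $\Pi$ acts without inversions on a simplicial tree, that $P$ has trivial edge stabilizers, and that the lemma holds for the vertex stabilizers. The height $h\colon\Pi\to\Z$ is injective on edge stabilizers, so these are cyclic. We now induct on the number of hyperbolic $v_i$.

Suppose there are none. The left side is then a loop $y_0e_1y_1\cdots e_sy_s$ in the quotient graph of groups. Its edges $e_j$ are fixed, and each $y_j$ is a product of constants and powers in a vertex group. If $s=0$ we are done. Otherwise the loop can be trivial only if, for some $j$, we have $e_{j+1}=\bar e_j$ and $y_j=\sigma^l$, where $\sigma$ generates the edge group and $l\in\Z$. This is a Presburger condition on $(m,l)$. Under it the loop reduces to a shorter one of the same kind, and induction on $s$ finishes this case.

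In general write the left side as $y_0v_1^{m_1}y_1\cdots v_s^{m_s}y_s$, where the $v_i$ are hyperbolic and the $y_i$ are products of constants and elliptic powers. After splitting into signs and residue classes, all $m_i\ge0$ and all $v_i$ have the same translation length $\ell$. Each $y_i$ moves a base vertex by an amount bounded independently of the exponents. So a solution gives a closed path in the tree, made of segments of axes of lengths $m_i\ell$ joined by paths of bounded length. Consequently, either some $m_i$ is below a fixed bound, or for some $i<s$ the elements $v_i$ and $v'=y_iv_{i+1}y_i\inv$ translate in opposite directions along a common segment of length greater than $2\ell+1$.

In the first case we substitute the finitely many values of $m_i$. In the second, the commutator of $v_i$ and $v'$ fixes an edge and has height $0$, so it is trivial. Hence $c=v_iv'$ commutes with $v_i$ and fixes its axis pointwise. As $h(c)=h(v_i)+h(v_{i+1})$, the element $c$ does not depend on the solution. So these solutions satisfy the system consisting of $v_iy_iv_{i+1}y_i\inv=c$ and the original equation with
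\[v_i^{m_i}y_iv_{i+1}^{m_{i+1}}\quad\text{replaced by}\quad v_i^{m_i-m_{i+1}}c^{m_{i+1}}y_i.\]
Conversely, this system implies the original equation. Each of its equations has fewer hyperbolic powers, and linear substitution of exponents preserves Presburger sets.
\end{proof}

\begin{lemma}\label{lm:colors}
Fix an alphabet, a number $D$, an element $g_0\in G$ and a clopen set $A$. For $w\in w_1^*\cdots w_r^*\cap\cN(D)$, the conditions $\pi(w)=g_0$ and $c_A(\pi(w))=1$ are definable.
\end{lemma}

\begin{proof}
Dividing into finitely many regular cases, we may assume that the translate of the path of $w$ by a fixed $g$ lies in $\Pi^{+D}$. Letters act by partial injections on the finite set $\Pi\backslash\Pi^{+D}$. So each exponent is either bounded or can be split into residue classes, and we may assume $w=u_0v_1^{m_1}\cdots v_s^{m_s}u_s$, where each $v_i$ returns to the right coset from which it starts. Then $g\pi(w)g\inv=a_1^{m_1}\cdots a_s^{m_s}u$ with constants $a_i\in\Pi$ and $u\in G$. The equation $\pi(w)=g_0$ either has no solutions or is an equation in $\Pi$, and Lemma \ref{lm:equations} applies.

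For the color, rewrite the letters in terms of $X^{\pm1}$ and $t^{\pm1}$, enlarging $D$. The color does not change at a letter $t^{\pm1}$. Consider a prefix $ux$ of $w$ with $x\in X^{\pm1}$, and put $j=h(\pi(u))$. Take the path of Lemma \ref{lm:ladder} from $t^{-j}$ to $xt^{-j}$ and translate it by $\pi(u)$ into $T_0$. The color changes at $x$ exactly when this path crosses the edge boundary of $\hat A$ an odd number of times.

So $c_A(\pi(w))-c_A(1)$ has the parity of the number of tuples consisting of a prefix $ux$, a quadruple $(y,E,E',e)$ from the corresponding list, and a directed path $\gamma$ from $E$ to $E'$ of length $|j|$, such that $\pi(u)y\pi(\gamma)e$ is a boundary edge of $\hat A$. This last condition says that $\pi(u)y\pi(\gamma)$ lies in a fixed finite set. When it holds, (QC) gives $uy\gamma\in\cN(D')$ for a fixed $D'$. By sparseness, $\gamma$ then ranges over a bounded language. The set of tuples is therefore definable by the first part, and (D1) applies.
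\end{proof}

\section{Rationality}\label{sc:rational}

By Lemma \ref{lm:count}, Theorem \ref{th:rational} follows from the next statement.

\begin{theorem}\label{th:clopen}
For all clopen $A,B\subset\bd F$, the series $\sum_{n\ge0}N_n(A,B)z^n$ is $\N$--rational.
\end{theorem}

We may assume that $A$ and $B$ are nonempty and proper. Let $\mathcal X$ be the set of $g\in G_{>0}$ such that $A$ crosses $gB$. By Lemma \ref{lm:tame}, $N_0(A,B)$ is finite, and there is a sparse ascending language $L$ such that $\pi(L)$ contains $\mathcal X$, $Z(A)\cap G_{>0}$ and $(Z(B)\cap G_{<0})\inv$. Order its alphabet. For each $g\in\mathcal X$ take the lexicographically least word of $L$ with value $g$, and let $K$ be the set of these words. We must count $K$ by length.

Put
\[L^+=L\,t^*,\quad L^-=L\inv(t\inv)^*,\quad U=\hull\pi(L^+),\quad V=\hull\pi(L^-).\]
Then $U$ and $V\inv$ are up-tame and meet $F$ only in $1$. If $uv\in L$, then $\pi(u)\in U\cap\pi(uv)V$. We first show that a nonempty intersection $A\cap gB$ can be detected close to both $U$ and $gV$.

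\begin{lemma}\label{lm:witness}
There is an $R$ with the following property. Let $w\in L$ have length $n\ge2$ and value $g$. Then $A\cap gB\ne\emptyset$ if and only if there are $y\in G$ with $0<h(y)<n$ and $x\in X^{\pm1}$ such that:
\begin{itemize}
\item[(a)] the half-tree $y\hat A_x$ misses $\pi(L^+)$ and $g\pi(L^-)$;
\item[(b)] $c_A(yx)=c_B(g\inv yx)=1$.
\end{itemize}
In that case $y$ can be chosen within distance $R$, in its level, of both $U$ and $gV$.
\end{lemma}

\begin{proof}
A half-tree as in (a) misses $Z(A)$ and $gZ(B)$. By (b), all its ends lie in $A\cap gB$.

Conversely, let $\xi\in A\cap gB$, and let $g_0,\dots,g_n$ be the path of $w$. For $0<j<n$, the finite subtrees $U\cap G_j$ and $gV\cap G_j$ contain $g_j$. Let $a_j$ and $b_j$ be their last vertices on the ray $[g_j,\xi)$. These are the projections of $\xi$ to the two subtrees.

Right multiplication by $t$ carries $\pi(L^+)\cap G_j$ to within bounded Hausdorff distance of $\pi(L^+)\cap G_{j+1}$, since $L^+$ is closed under taking prefixes and under appending $t$. The same holds for $g\pi(L^-)$. Quasi-isometries of trees preserve hulls and projections up to bounded error. So $d(a_jt,a_{j+1})$ and $d(b_jt,b_{j+1})$ are uniformly bounded. So are $d(g_1,a_1)$ and $d(g_{n-1},b_{n-1})$.

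We claim that $d(a_j,b_j)$ is uniformly bounded for some $j$. This is clear if $b_1\in[g_1,a_1]$ or $a_{n-1}\in[g_{n-1},b_{n-1}]$. Otherwise the order of the two points switches: for some $j$ we have $b_{j-1}\in[a_{j-1},\xi)$ and $a_j\in[b_j,\xi)$. The first relation puts $b_j$ at bounded distance from $[a_j,\xi)$, and by the second this distance is $d(a_j,b_j)$.

For such a $j$, let $y$ be the later of $a_j,b_j$ and let $yx$ be the next vertex on the ray. Then (a) holds, and (b) follows because $\xi$ is an end of $y\hat A_x$.
\end{proof}

\begin{proposition}\label{pr:definable}
For every $D$, the set $K\cap\cN(D)$ is definable.
\end{proposition}

\begin{proof}
Let $w$ range over the bounded language $L\cap\cN(D)$, and put $g=\pi(w)$. We may assume $|w|\ge2$. The constants $D_i$ below do not depend on $w$.

If $w'\in L$ has value $g$, then $w'w\inv\in\cN(D_1)$ by (QC), and so $w'$ lies in a fixed bounded language. By Lemma \ref{lm:colors}, being the least word of $L$ with value $g$ is definable.

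It remains to show that $A\cap gB\ne\emptyset$ is definable. The other three intersections are treated in the same way, with the colors $1-c_A$ and $1-c_B$ for the complements. For $y$ as in the last sentence of Lemma \ref{lm:witness}, both $y$ and $y\inv g$ lie in a fixed up-tame set. So there are nonempty words $w',w''$ in a fixed sparse language with
\[y=\pi(w'),\qquad g=\pi(w'w''),\qquad w'w''w\inv\in\cN(D_2),\]
the last by (QC). Such pairs $(w',w'')$ range over bounded languages and form a definable family. It suffices to show that (a) and (b) are definable on this family. For (b), apply Lemma \ref{lm:colors} to the words $w'x$ and $(w'')\inv x$.

The half-tree $y\hat A_x$ meets $\pi(L^+)$ if and only if
\begin{equation}\label{eq:meets}
c_{A_x}(y\inv\pi(s))=1\quad\text{for some $s\in L$ with $|s|\le|w'|$.}
\end{equation}
Take a shortest such $s$. If it is nonempty, the color changes at its last letter. So $y\inv\pi(s)$ is at bounded distance, in its level, from $Z(A_x)\cap G_{\le0}$. By Lemma \ref{lm:tame}, $\pi(s)\inv y$ lies in a fixed up-tame set. Hence $s$ extends to an ascending path, in a fixed alphabet, that ends at bounded distance from $y$. Both $1$ and $y$ are close to the peripheral coset followed by $w$, so (QC) gives $(w')\inv s\in\cN(D_3)$. This also holds for empty $s$.

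We may therefore restrict the quantifier in \eqref{eq:meets} to words $s$ with $(w')\inv s\in\cN(D_3)$. They lie in a bounded language, and \eqref{eq:meets} is definable by Lemma \ref{lm:colors}. The condition on $g\pi(L^-)$ is symmetric, with descending paths starting at $g$.
\end{proof}

Enlarge the alphabet of $L$ to an ascending alphabet whose words represent every element of $U\cup V\inv$. Apply Lemma \ref{lm:markers} to this alphabet. The \emph{future} of a word $u$ is the set $\{v:uv\in K\}$.

\begin{proposition}\label{pr:types}
Words that end with a marker have only finitely many futures.
\end{proposition}

\begin{proof}
Words outside $L$ have empty future. For $u\in L$ ending with a marker, record:
\begin{itemize}
\item[(i)] whether $u\in K$;
\item[(ii)] the set of triples consisting of $\pi(u)\inv\pi(u')$, the language $\{v':u'v'\in L\}$, and the relation $<$, $=$ or $>$ between $u'$ and $u$, where $u'$ runs over the words of $L$ with $|u'|=|u|$ and $|\pi(u)\inv\pi(u')|\le C$;
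\item[(iii)] for each $y\in F$ of length $C+1$, the set of values of $1_{\pi(u)\inv A}$ on $A_y$.
\end{itemize}
Since $L$ is regular, there are finitely many records. We show that the record and $v$ determine whether $uv\in K$. By (i) we may assume that $v$ is nonempty. By Lemma \ref{lm:markers}, item (ii) determines whether $uv$ lies in $L$ and is the least word of $L$ with its value.

Suppose $uv\in L$. The subtrees $\pi(u)\inv U\cap F$ and $\pi(v)V\cap F$ both contain $1$. If $y$ lies in both, then $\pi(u)y$ lies on an ascending path from $1$ to $\pi(uv)$, so $|y|\le C$ by Lemma \ref{lm:markers}. Hence, when $|y|=C+1$, one of these subtrees misses $\hat A_y$. So one of the functions $1_{\pi(u)\inv A}$ and $1_{\pi(v)B}$ is constant on $A_y$. The set of pairs of values that they take on $A_y$ is therefore the product of their sets of values. The cylinders $A_y$ cover $\bd F$, so (iii) and $v$ determine whether $A$ crosses $\pi(uv)B$.
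\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clopen}]
Cut each word of $K$ after every prefix that ends with a marker. This writes it uniquely as a sequence of nonempty \emph{blocks} followed by a possibly empty remainder. If $u$ is empty or ends with a marker, its \emph{state} consists of its future and its last $M$ letters (none for the empty word). There are finitely many states, and we discard those with empty future. The state of $u$ determines the blocks $b$ that may follow $u$, the state of $ub$, and the possible remainders.

Fix a representative $u$ of a state. After its last letter is removed, a block or remainder contains no marker. So all blocks and remainders lie in the bounded language $L\cap\cN(D)$ for a fixed $D$. The conditions on the positions of markers are regular. The finitely many futures, including the empty one, are distinguished by finitely many test words $v$, among which we include the empty word. For each of these, $ubv$ lies in a fixed $\cN(D')$. By Proposition \ref{pr:definable}, the set of blocks leading from one given state to another is definable, and so is the set of remainders after a given state.

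By (D2), these sets are counted by a matrix $J(z)$ and a column vector $\rho(z)$ of $\N$--rational series, with $J(0)=0$. The series counting $K$ is the entry of $\sum_{m\ge0}J(z)^m\rho(z)$ at the state of the empty word. It is therefore $\N$--rational.
\end{proof}

\section{Growth rates}\label{sc:growth}

\subsection{General bounds}
Recall $i_n$ from \eqref{eq:slices}. Parts 1 and 2 below are proved along the lines of \cite{Hor,CMP}. Part 3 adapts the covering by vanishing paths in \cite{BBC}.

\begin{proposition}\label{pr:bounds}
For every $\phi\in\Out(F)$:
\begin{itemize}
\item[1.] $\max\{\|\phi^n\|,\|\phi^{-n}\|\}\lesssim 1+i_n$;
\item[2.] $i_n\lesssim\|\phi^n\|\,\|\phi^{-n}\|$;
\item[3.] $\vol H(\Phi^{-n}A_x)\lesssim\sum_{j=0}^n\|\Phi^j\|\,\|\Phi^{j-n}\|$ for $x\in X$.
\end{itemize}
If $X$ is partitioned into bases of $\Phi$--invariant free factors, then on the right side of 3 one may replace $\Phi$ by its restriction to the factor containing $x$.
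\end{proposition}

\begin{proof}
1. Fix $w\ne1$. The number of letters $x^{\pm1}$ in the cyclic reduction of $\Phi^n(w)$ is the number of cosets $g\langle w\rangle$ for which $\Phi^{-n}A_x$ separates the ends of the axis of $gwg\inv$. Each such axis meets $H(\Phi^{-n}A_x)$, and a vertex accounts for boundedly many cosets. This bounds $\|\phi^n\|$. The bound on $\|\phi^{-n}\|$ follows from $i_n=i_{-n}$.

2. Let $\Theta$ represent $\phi^n$. Color $y\in F$ according to whether $\Theta(y)$ begins with $x$. The edges where the color changes correspond to the occurrences of $x^{\pm1}$ in the words $\Theta(x')$, $x'\in X$. So their endpoints form a set $Z_\Theta$ of size at most $2k\|\Theta\|$, and its hull contains all edges of $H(\Theta\inv A_x)$. Changing $\Theta$ only translates $\Theta\inv A_x$. Hence this slice has at most $2k\|\phi^n\|$ leaves.

Now choose $\Theta$ with $\|\Theta\inv\|=\|\phi^{-n}\|$. By (T1), a line whose ends are separated by $\Theta\inv A_x$ passes within $O(\|\phi^{-n}\|)$ of $1$. There is such a line on each side of any edge of the slice, so the slice has diameter $O(\|\phi^{-n}\|)$. The volume of a tree is at most its diameter times its number of leaves.

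3. Put $Z_j=Z_{\Phi^j}$. If $y\in Z_j$ and $j\geq1$, then $\Phi(y)$ is within $\|\Phi\|$ of $Z_{j-1}$. So each point of $\Phi^{j-n}(Z_j)$ is within $O(\|\Phi^{j-n}\|)$ of $\Phi^{j-1-n}(Z_{j-1})$. Start with the segment spanned by $\Phi^{-n}(Z_0)$ and add these connecting paths for $j=1,\dots,n$. The result is a subtree that contains $Z_n$ and satisfies the stated bound. Under the last hypothesis, all the $Z_j$ lie in the factor containing $x$.
\end{proof}

Suppose $\phi$ has infinite order, so that $i_n\to\infty$. By \cite[Proposition 2.9]{BBC}, which holds for every automorphism, the sequences $i(T,T'\phi^n)$ with $T,T'\in cv_k$ agree up to multiplicative and additive constants. Replacing $T'$ by $T'\phi$ gives $i_{n+1}\asymp i_n$. Lemma \ref{lm:count}, Theorem \ref{th:clopen} and Berstel's theorem now give
\begin{equation}\label{eq:asymptotic}
i(T,T'\phi^n)=(\kappa_n+O(1/n))\,n^d\nu^n,
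\end{equation}
with $\kappa_n$ positive and periodic, and with $d,\nu$ independent of the residue class and of $T,T'$.

If $\Lambda>1$, then $\lambda,\mu>1$ by (G1). Lemma \ref{lm:drift} and Proposition \ref{pr:bounds} give
\[n^p\lambda^n+n^q\mu^n\ \lesssim\ i_n\ \lesssim\ \sum_{j=0}^n(j+1)^p(n-j+1)^q\lambda^j\mu^{n-j}.\]
Thus $\nu=\Lambda$, and we obtain case 1 of Theorem \ref{th:growth} and the inequalities in case 3.

\subsection{$\phi$ polynomially growing}
By \eqref{eq:asymptotic}, we may replace $\phi$ by a positive power throughout this subsection.

\begin{proposition}\label{pr:linear}
If $\phi$ is polynomially growing of degree $1$, then $i_n\asymp n$.
\end{proposition}

\begin{proof}
The lower bound is in Proposition \ref{pr:bounds}. By (G3) we may assume that $\phi$ is induced by a homeomorphism of a finite complex $Y$, made of graphs joined by arcs and annuli, that twists the annuli and is the identity elsewhere. Let $f\colon\widetilde Y\to\widetilde Y$ be the lift corresponding to $\Phi$. Choose a finite connected subcomplex $\Sigma\subset\widetilde Y$ that separates the ends in $A_x$ from the other ends. Then $f^{-n}(\Sigma)$ is connected, meets $O(n)$ cells, and separates $\Phi^{-n}A_x$ from its complement.

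Its image under an equivariant cellular map to $T_0$ is a subtree of volume $O(n)$. That map is a quasi-isometry, so a bounded neighborhood of this subtree meets every line whose ends are separated by $\Phi^{-n}A_x$. This neighborhood contains all edges of $H(\Phi^{-n}A_x)$.
\end{proof}

In higher degree we look for a subgroup on which the fastest growth comes from conjugation.

\begin{lemma}\label{lm:reduce}
Suppose $\phi$ is polynomially growing of degree $p\ge2$. Some positive power has a representative $\Phi$ that preserves nontrivial finitely generated subgroups $P,P'$ with $\langle P,P'\rangle=P*P'$, and such that $\Psi=\Phi|_P$ has the form $\ad_u\Theta$, where $\Theta$ fixes two noncommuting elements of $P$ and
\[\|\Theta^{\pm n}\|\lesssim n^{p-1},\qquad\|\Psi^{\pm n}\|\asymp n^p.\]
\end{lemma}

\begin{proof}
We first recall why a polynomially growing outer automorphism in rank at least $2$ has a power with a representative fixing two noncommuting elements. Apply (G2). If one of the two subgroups is noncyclic, use induction on the rank. Otherwise the rank is $2$ and $\Phi^2$ fixes both subgroups pointwise. In this last case the growth is at most linear.

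Now choose a finitely generated subgroup $F'$ of least rank that is preserved by a representative of a positive power of $\phi$, with outer growth of degree $p$ on $F'$. Its rank is at least $3$. Apply (G2) to $F'$ to get $\Phi,P,P'$. By minimality, the outer growth on $P$ and on $P'$ has degree at most $p-1$.

Suppose $\|\Phi^n|_P\|$ and $\|\Phi^n|_{P'}\|$ were both $O(n^{p-1})$. Then the same would hold on $F'$. This is clear if $F'=P*P'$. If $F'=P*\langle s\rangle$, then $P$ is noncyclic and (T2) gives $|\Phi^n(s)|=O(n^{p-1})$. So, after exchanging $P$ and $P'$ if necessary, $\Psi=\Phi|_P$ satisfies $\|\Psi^n\|\gtrsim n^p$. In particular $P$ is noncyclic.

Lemma \ref{lm:drift} and (G1) give $\|\Psi^{\pm n}\|\asymp n^p$. After passing to a power, the first paragraph provides $\Theta$. The bound on $\|\Theta^{\pm n}\|$ again follows from Lemma \ref{lm:drift} and (G1).
\end{proof}

\begin{proposition}\label{pr:polynomial}
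If $\phi$ is polynomially growing of degree $p\ge2$, then $i_n\asymp n^{2p}$.
\end{proposition}

\begin{proof}
The upper bound follows from Proposition \ref{pr:bounds} and (G1). For the lower bound we find a slice containing on the order of $n^p$ points whose mutual distances have order $n^p$.

Use the notation of Lemma \ref{lm:reduce} and work in a Cayley tree of $P$. Define a bi-Lipschitz bijection of $P$ by $\alpha(y)=u\Theta(y)=\Psi(y)u$, and put $v_j=\alpha^j(1)$ for $j\in\Z$. Then
\[\alpha(gy)=\Psi(g)\alpha(y),\qquad\alpha^j(y)=v_j\Theta^j(y)=\Psi^j(y)v_j.\]
Hence $d(v_j,v_{j+1})\lesssim|j|^{p-1}$ and $|v_j|\asymp|j|^p$ as $j\to\pm\infty$.

\smallskip\noindent\textbf{Claim 1.} \emph{$\Psi^2$ fixes no nontrivial element.}

Suppose it fixes $g\ne1$. Then $\alpha^2$ commutes with $g$, so $d(v_{2j},gv_{2j})=|\Theta^{2j}(g)|=O(j^{p-1})$. Thus $v_{2j}$ is within $O(j^{p-1})$ of the axis of $g$. The quasi-isometry $\alpha^2$ moves the vertices of this axis a bounded distance, so it changes the projection of any vertex to the axis by a bounded amount. Therefore $|v_{2j}|=O(j+j^{p-1})$. Since $p\ge2$, this contradicts $|v_j|\asymp|j|^p$.

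\smallskip\noindent\textbf{Claim 2.} \emph{There are $\delta,\eta>0$ such that, for large $n$ and distinct prefixes $r,r'$ of $v_n$ of length at most $\delta n^p$,}
\[d\bigl(\Psi^{-n}(r)\inv,\Psi^{-n}(r')\inv\bigr)>\eta n^p.\]

The vertex $r$ lies on some $[v_m,v_{m+1}]$ with $0\le m<n$. If $\delta$ is small, then $m\le n/2$. By (T1) for $\Theta^{-n}$, the vertex $s=\alpha^{-n}(r)$ is within $O(n^{p-1})$ of $v_{m-n}$. So $|s|\ge2\eta n^p$ for a fixed $\eta>0$. Also, every vertex of $[1,s]$ is within $O(n^{p-1})$ of some $v_{-j}$ with $0\le j\le n$. Hence $\alpha$ moves it by at most $M=O(n^{p-1})$. The same holds for $s'=\alpha^{-n}(r')$.

The distance in the claim is the length of $g=s(s')\inv$. Suppose $|g|\le\eta n^p$. Then $I=[1,s]\cap g[1,s']$ has length at least $\eta n^p$. Both $\alpha$ and $g\alpha g\inv$ move the vertices of $I$ by at most $M$. Since $g\alpha g\inv=\gamma\alpha$ with $\gamma=g\Psi(g)\inv$, the element $\gamma$ moves them by at most $2M$. From $\Psi(\gamma)\alpha(y)=\alpha(\gamma y)$ we see that $\Psi(\gamma)$ moves them by $O(M)$.

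By (T2), $\gamma$ and $\Psi(\gamma)$ commute when $n$ is large. If $\gamma\ne1$, then $\Psi$ preserves the maximal cyclic subgroup containing $\gamma$, so $\Psi^2(\gamma)=\gamma$, against Claim 1. Thus $\gamma=1$. Then $\Psi(g)=g$, and Claim 1 gives $g=1$. So $r=r'$, which proves Claim 2.

\smallskip
Let $a,b$ be noncommuting elements fixed by $\Theta$. The projection of $v_n\inv$ to one of their axes, say that of $a$, is at bounded distance from $1$. So $\Psi^n(a)=v_nav_n\inv$ begins with all but boundedly many letters of $v_n$. After decreasing $\delta$, there are at least $\delta n^p$ prefixes $r$ as in Claim 2, and all are prefixes of $\Psi^n(a)$.

Fix $\zeta\in\bd P'$ and let $\ell$ be the line from $\zeta$ to $a\zeta$ in the Cayley tree of $P*P'$. It projects to $[1,a]$ in the tree of $P$. By Claim 2, the lines $\ell_r=\Psi^{-n}(r)\inv\ell$ are at pairwise distance $\gtrsim n^p$. As $P*P'$ is undistorted, the same holds for the lines of $T_0$ with the same ends.

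The line joining the $\Phi^n$--images of the ends of $\ell_r$ contains $r\inv[1,\Psi^n(a)]$, so it passes through $1$. In $T_0$ it therefore crosses one of a fixed finite set of edges. For a definite proportion of the $r$ this is the same edge $g[1,x]$. Then $H(\Phi^{-n}(gA_x))$ meets all the corresponding lines $\ell_r$. It is connected and contains $\gtrsim n^p$ points at pairwise distance $\gtrsim n^p$, so its volume is $\gtrsim n^{2p}$. This volume equals $\vol H(\Phi^{-n}A_x)$.
\end{proof}

Propositions \ref{pr:linear} and \ref{pr:polynomial} give case 2 of Theorem \ref{th:growth}.

\subsection{Equal expansion factors}
The following example realizes all the triples in case 3, and so completes the proof of Theorem \ref{th:growth}.

\begin{example}
Let $W_j$ be free on $a_i,b_i,c_i$ for $0\le i\le j$, and set $a_{-1}=b_{-1}=1$. Define
\begin{align*}
\Theta_j&\colon\ a_i\mapsto a_ic_ia_{i-1},\quad b_i\mapsto a_i,\quad c_i\mapsto b_i,\\
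\Theta_j\inv&\colon\ a_i\mapsto b_i,\quad b_i\mapsto c_i,\quad c_i\mapsto b_i\inv a_ib_{i-1}\inv.
\end{align*}
The automorphism $\Theta_j$ is positive. Its transition matrix is a chain of $j+1$ equal primitive blocks whose Perron--Frobenius eigenvalue is the root $\lambda\approx1.466$ of $x^3=x^2+1$. So $|\Theta_j^n(a_j)|/(n^j\lambda^n)$ has a positive limit, and $\|\Theta_j^n\|\asymp n^j\lambda^n$. The diagonal blocks for the inverse have as eigenvalue the root $\approx1.325$ of $x^3=x+1$, so $\|\Theta_j^{-n}\|=O(1.4^n)$.

If $d=\max\{p,q\}$, take $\Theta_p*\Theta_q\inv$ and apply Proposition \ref{pr:bounds} to each factor. Otherwise write $d=p'+q'+1$ with $0\le p'\le p$ and $0\le q'\le q$. Using disjoint copies of these groups, put
\[P=W_{p'}*W_{q'}*\langle s\rangle,\qquad F=W_p*W_q*P.\]
Let $\Phi$ act by $\Theta_p,\Theta_q\inv,\Theta_{p'},\Theta_{q'}\inv$ on $W_p,W_q,W_{p'},W_{q'}$ respectively. Let $\Phi(s)=su_1u_2$, where $u_1=a_{p'}\in W_{p'}$ and $u_2=a_{q'}\in W_{q'}$. Then
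\[\|\phi^n\|\asymp n^p\lambda^n,\quad\|\phi^{-n}\|\asymp n^q\lambda^n,\quad\|\Phi^n|_P\|\lesssim n^{p'}\lambda^n,\quad\|\Phi^{-n}|_P\|\lesssim n^{q'}\lambda^n.\]
Proposition \ref{pr:bounds}, applied to the three factors of $F$, gives $i_n\lesssim n^d\lambda^n$.

For the lower bound, note that $\Phi^n(s)=s\prod_{m=0}^{n-1}\Phi^m(u_1)\Phi^m(u_2)$ with no cancellation between factors. For $0<m<n$, consider the factorizations of the reduced word $\Phi^m(u_1)$ as $r_1r_2$ with $|r_2|>|\Phi^{m-1}(u_1)|$. There are $\asymp m^{p'}\lambda^m$ of them, and the words $r_2$ obtained for all $m$ are distinct. Put $r=\Phi^m(s)r_1$. Then
\[\Phi^{-n}(r)\inv=\Phi^{-n}(r_2)\,\Phi^{m-n}(u_2)\prod_{j=m-n+1}^{-1}\bigl(\Phi^j(u_1)\Phi^j(u_2)\bigr)\,s\inv,\]
again with no cancellation between factors. The segments
\[I_r=\Phi^{-n}(r_2)\,[1,\Phi^{m-n}(u_2)]\]
leave the Cayley tree of $W_{p'}$ at distinct vertices, so they are disjoint.

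Fix $\zeta\in\bd W_p$, let $\ell$ be the line from $\zeta$ to $s\zeta$, and let $x$ be the first letter of $r_2$. The set $\Phi^{-n}A_x$ separates the ends of $\Phi^{-n}(r)\inv\ell$, and this line lies beyond the far end of $I_r$. A subtree meeting two of these lines contains both of the corresponding segments. So, with at most one exception for each $x\in X$, every $I_r$ lies in one of the slices in \eqref{eq:slices}. Therefore
\[i_n\gtrsim\sum_{n/3\le m\le2n/3}m^{p'}\lambda^m\,(n-m)^{q'}\lambda^{n-m}\asymp n^d\lambda^n.\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BBC} J.~Behrstock, M.~Bestvina and M.~Clay, \emph{Growth of intersection numbers for free group automorphisms}, J. Topol. 3 (2010), 280--310.

\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge Univ. Press, 2011.

\bibitem{BFH97} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

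\bibitem{BFH05} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$ II: a Kolchin type theorem}, Ann. of Math. 161 (2005), 1--59.

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem{BB} A.~Bier and O.~Bogopolski, \emph{Structure of solutions of exponential equations in acylindrically hyperbolic groups}, arXiv:2205.11662.

\bibitem{Can} J.~W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata 16 (1984), 123--148.

\bibitem{CMP} M.~Clay, J.~Mangahas and A.~Pettet, \emph{An algorithm to detect full irreducibility by bounding the volume of periodic free factors}, arXiv:1402.7342.

\bibitem{DL} F.~Dahmani and R.~Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. 14 (2022), 55--92.

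\bibitem{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005), 959--1058.

\bibitem{ES} S.~Eilenberg and M.~P. Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969), 173--191.

\bibitem{FL} M.~Figelius and M.~Lohrey, \emph{Exponent equations in HNN-extensions}, arXiv:2202.04038.

\bibitem{FLZ} M.~Figelius, M.~Lohrey and G.~Zetzsche, \emph{Closure properties of knapsack semilinear groups}, arXiv:1911.12857.

\bibitem{GL} F.~Gautero and M.~Lustig, \emph{The mapping-torus of a free group automorphism is hyperbolic relative to the canonical subgroups of polynomial growth}, arXiv:0707.0822.

\bibitem{Gho} P.~Ghosh, \emph{Relative hyperbolicity of free-by-cyclic extensions}, Compos. Math. 159 (2023), 153--183.

\bibitem{GS} S.~Ginsburg and E.~Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966), 285--296.

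\bibitem{Gui} V.~Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 847--888.

\bibitem{Hor} C.~Horbez, \emph{Sphere paths in outer space}, Algebr. Geom. Topol. 12 (2012), 2493--2517.

\bibitem{Hru} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{Lev} G.~Levitt, \emph{Counting growth types of automorphisms of free groups}, Geom. Funct. Anal. 19 (2009), 1119--1146.

\bibitem{Mac} N.~Macura, \emph{Detour functions and quasi-isometries}, Q. J. Math. 53 (2002), 207--239.

\bibitem{Mut} J.~P. Mutanguha, \emph{On polynomial free-by-cyclic groups}, arXiv:2412.16150.

\bibitem{Scott} P.~Scott, \emph{The symmetry of intersection numbers in group theory}, Geom. Topol. 2 (1998), 11--29.

\bibitem{Woo} K.~Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. 80 (2015), 433--449.

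\bibitem{Ye} K.~Ye, \emph{When is a polynomially growing automorphism of $F_n$ geometric?}, arXiv:1605.07390.

\end{thebibliography}

\end{document}
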